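\documentclass[prx,onecolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\title{Two universality classes of the prethermal Floquet time crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition to a prethermal Floquet time crystal is studied in the driven $O(N)$ model with $N\to\infty$ and spatial dimension $2<d<4$. The drive has arbitrary shape and strength, while the bandwidth and the interaction are small on the scale of its frequency. In this limit the dynamics after a quench is solved exactly, without a scaling ansatz or an expansion in $4-d$. At criticality the error is bounded over an algebraically long window of times. The two edges of a parametric resonance turn out to give different transitions. At the upper edge the exponents are $\nu=1/(d-2)$, $z=1$ and $\theta=1-d/4$, as without the drive. At the lower edge the exponent $\nu$ is the same, but $z=2$, the critical structure factor diverges as $k^{-(d-2)/2}$, and the critical mode ages as $t^{(d-2)/4}$ instead of $t^{d/2}$. This second transition leads to a time crystal whose amplitude is modulated at a self-generated frequency, which is obtained in closed form. The exponents of a prethermal time crystal therefore need not be those of the ordering transition of the undriven model.
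\end{abstract}
\maketitle

\section{Introduction}

A Floquet time crystal (FTC) responds to a periodic drive with a longer period, and does so collectively \cite{Khemani}. In a clean, isolated system this order survives for a long prethermal time when the drive is fast compared with the couplings between the local degrees of freedom \cite{Else}. One may then ask which critical exponents govern its onset. Are they always inherited from the undriven system? Can one model have more than one kind of FTC transition?

The driven $O(N)$ model allows these questions to be studied analytically. Chandran and Sondhi showed that for $N\to\infty$ it reaches steady states with finite energy density and can display period doubling \cite{CS}. Natsheh, Gambassi and Mitra analyzed the upper edge of its first parametric resonance, first in the Gaussian approximation \cite{NGM0} and then with interactions \cite{NGM}. For a weak drive they obtained $\nu=1/(d-2)$ and $\beta=1/2$ from a self-consistent ansatz, and the initial-slip exponent $\theta=\epsilon/4+O(\epsilon^2)$, with $\epsilon=4-d$, by exponentiating one-loop logarithms. All three agree with the undriven values. They left open the exact treatment of aging and the existence of FTC transitions with other exponents. More recent work has mapped the steady states of the model coupled to a bath \cite{DSB}, and has found new critical behavior at the onset of time-crystalline order in open systems \cite{Daviet}.

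More is known without the drive. The dynamical transition after a quench has $\nu=1/(d-2)$ \cite{Smacchia}. Its aging exponent was computed to $O(\epsilon)$ in Ref.~\cite{CTGM}, and Maraga \emph{et al.} found $\theta=1-d/4$ for $N\to\infty$ from a scaling ansatz supported by numerics \cite{Maraga}. Giachetti, Solfanelli and Defenu identified the large-$N$ equations with a classical integrable system, and traced persistent oscillations on a lattice to an isolated mode above the band \cite{GSD}. A periodic drive spoils the corresponding conservation laws.

Here we answer both open questions of Ref.~\cite{NGM} for $N\to\infty$ in the prethermal limit. The main observation is that a repulsive interaction acts on the slow motion as a repulsion at the upper edge of a resonance, but as an attraction at the lower edge. The attraction gives a continuous transition in a different universality class, which is our main result. Table~\ref{tab} lists the exponents. We also bound the effect of the non-integrable terms, so that the aging laws are statements about the driven model itself. The upper-edge values are those of Refs.~\cite{Smacchia,Maraga}. What is new about them is their derivation in the presence of a drive of any strength.

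\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & upper edge & lower edge\\ \hline
correlation-length exponent $\nu$ & $1/(d-2)$ & $1/(d-2)$\\
dynamical exponent $z$ & $1$ & $2$\\
critical structure factor & $k^{-d/2}$ & $k^{-(d-2)/2}$\\
time-averaged growth $t^{\alpha}$ of the critical mode & $\alpha=d/2$ & $\alpha=(d-2)/4$\\
$\theta$, defined by $\alpha=2-2\theta$ & $1-d/4$ & $(10-d)/8$\\
$\theta$ in $d=3$ & $1/4$ & $7/8$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Exponents for $2<d<4$. The wave-vector $k$ is measured from that of the critical mode.}
\end{table}

Section~\ref{sec:model} introduces the model and the equation for the slow envelope of the modes. Section~\ref{sec:exact} solves this equation and gives the phase diagram. The stationary correlations and $\nu$ are derived in Sec.~\ref{sec:nu}, and aging in Sec.~\ref{sec:aging}. Section~\ref{sec:concl} contains the conclusions and the limits of the analysis. The longer proofs are given in four Appendices.

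\section{Model and set-up}\label{sec:model}

We consider $N$-component fields on a lattice, with
\begin{equation}
H=\frac12\sum_{i=1}^N\int_k\Big\{|\Pi_{i,k}|^2+[r+v(t)+\varepsilon_k]|\phi_{i,k}|^2\Big\}
+\frac{u}{4N}\sum_{\bf x}\Big(\sum_{i=1}^N\phi_{i,\bf x}^2\Big)^2 .
\end{equation}
Here $u>0$, $\int_k$ is the average over the Brillouin zone, and $\varepsilon_k$ ranges over $[0,J]$. The drive $v(t)$ is continuous and has period $T=2\pi/\omega$. Reference~\cite{NGM} has $v=-r_1\cos\omega t$.

For $t<0$ the system is in the symmetric ground state of an undriven model with renormalized squared mass $r_0>0$. For $N\to\infty$ the evolution is described by mode functions \cite{CS},
\begin{equation}\label{modes}
\ddot f_k+\Big[r+v(t)+\varepsilon_k+u\int_{k'}|f_{k'}|^2\Big]f_k=0,
\end{equation}
with $f_k(0)=(2\omega_{0k})^{-1/2}$, $\dot f_k(0)=-i\omega_{0k}f_k(0)$ and $\omega_{0k}^2=r_0+\varepsilon_k$. The Keldysh function is $iG_K(k,t_1,t_2)=2\re f_k(t_1)f_k^*(t_2)$. The retarded function $G_R$ is the retarded solution of the same linear equation with source $-\delta(t_1-t_2)$.

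\subsection{The two edges of a resonance}

Let $r_e$ be an end point of an open interval of $r$ in which $\ddot f+[r+v(t)]f=0$ is unstable. At $r=r_e$ this equation has two real solutions of the form \cite{MW}
\begin{equation}
p(t)\qquad\text{and}\qquad \tilde p(t)+c\,t\,p(t),\qquad c\neq0,
\end{equation}
where $p$ and $\tilde p$ are both periodic or both antiperiodic. The antiperiodic case gives period doubling, and our formulas cover both. We set the Wronskian and the period average $\overline{p^2}$ equal to one.

Close to the edge, the squared quasi-energy is $c(r-r_e)$. Hence $\sigma=\operatorname{sgn}c$ is $+1$ at an upper edge and $-1$ at a lower edge. For the first resonance of a weak cosine drive, with $q=2r_1/\omega^2$, the upper edge has $p\simeq\sqrt2\cos(\omega t/2)$ and $c\simeq q/2$. The lower edge has $p\simeq\sqrt2\sin(\omega t/2)$ and $c\simeq-q/2$.

The mode which reaches the resonance first, called the critical mode below, has $\varepsilon_k=\varepsilon_e$. At an upper edge $\varepsilon_e=0$. At a lower edge $\varepsilon_e=J$, which for nearest-neighbor coupling is the staggered mode. We define
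\begin{equation}\label{params}
\eta=\sqrt{|c|J},\quad \tau=\eta t,\quad e=\frac{|\varepsilon_k-\varepsilon_e|}{J},\quad
\delta=\sigma\frac{r+\varepsilon_e-r_e}{J},\quad g=\frac{|c|\,n\,\overline{p^4}\,u}{J^2},
\end{equation}
where $n=[r_0p(0)^2+\dot p(0)^2]/(2\sqrt{r_0})>0$. The prethermal limit is $\eta\to0$ at fixed drive, $r_0$, $\delta$ and $g$. We use units in which $\omega=1$.

The lattice enters through the normalized density $\rho(e)$ of the modes on $[0,1]$. Near the critical mode $e\propto k^2$, so that
\begin{equation}
\rho(e)\simeq\rho_0e^{s},\qquad s=\frac{d-2}{2}\in(0,1).
\end{equation}
We assume that $\rho/e^s$ is Lipschitz near $0$, that $\rho$ extended by zero is H\"older continuous, and that $\int_0^1\rho^{-a}de<\infty$ for some $a>0$. The simple cubic lattice satisfies these conditions at both edges. Non-integer values of $d$ are defined through $\rho$.

\subsection{The envelope equation}

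The slow motion is governed by
\begin{equation}\label{env}
X''(e,\tau)+[e+\mu(\tau)]X(e,\tau)=0,\qquad
\mu=\delta+\sigma g\,w,\qquad w=\int_0^1\!de\,\rho X^2,
\end{equation}
with $X(e,0)=0$ and $X'(e,0)=1$. Primes denote $\partial_\tau$. The interaction has the sign $\sigma$, although $u>0$. Let $\Phi$ solve the same linear equation with $\Phi(e,0)=1$ and $\Phi'(e,0)=0$. Then, uniformly in $k$,
\begin{subequations}\label{GKR}
\begin{align}
iG_K&=\frac{2nc^2}{\eta^2}\Big[p(t_1)p(t_2)X(e,\tau_1)X(e,\tau_2)+O(\eta^{1/2})\Big],\\
G_R&=-\frac{c}{\eta}\Big\{p(t_1)p(t_2)\big[X(e,\tau_1)\Phi(e,\tau_2)-\Phi(e,\tau_1)X(e,\tau_2)\big]+O(\eta^{1/2})\Big\},
\end{align}
\end{subequations}
with $t_1>t_2$ in the second line. For $\mu=0$ and a weak drive, these reduce at the upper edge to the Gaussian correlators of Ref.~\cite{NGM0}.

Appendix~\ref{app:env} proves Eq.~\eqref{GKR} for $\tau_{1,2}\le\gamma\ln(1/\eta)$ whenever $\mu$ is bounded. Here $\gamma>0$ is a constant independent of $\eta$. On the critical lines found below, and on their trivial side, Appendix~\ref{app:long} proves it in the much longer window
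\begin{equation}\label{window}
\tau_{1,2}\le\eta^{-\gamma}.
\end{equation}

\section{Exact solution and phase diagram}\label{sec:exact}

Equation~\eqref{env} is the eigenvalue equation of the Schr\"odinger operator $\mathcal H=-\partial_\tau^2-\mu(\tau)$ on $\tau>0$, with a Dirichlet condition at $\tau=0$. We determine its spectral measure without knowing $\mu$. For this purpose $X(\lambda,\tau)$ and $\Phi(\lambda,\tau)$ are defined for all complex $\lambda$ by replacing $e$ with $\lambda$ in the linear equation.

\subsection{The Weyl function}

For $\lambda\notin[0,1]$ let
\begin{equation}\label{Rh}
R(\lambda,\tau)=1+\frac{\sigma g}{2}\int_0^1\!de\,\frac{\rho X(e,\tau)^2}{e-\lambda},\qquad
h(\lambda)=-\lambda-\delta-\frac{\sigma g}{2}I(\lambda),\qquad
I(\lambda)=\int_0^1\!de\,\frac{\rho}{e-\lambda}.
\end{equation}
These are the counterparts of the generating function and the spectral invariant used for the undriven model in Ref.~\cite{GSD}. Reading the asymptotic dynamics from the zeros of such an invariant is also familiar from quenched superconductors \cite{YTA}.

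The operator $L=\partial_\tau^3+4(\lambda+\mu)\partial_\tau+2\mu'$ annihilates every product of two solutions with eigenvalue $\lambda$. Therefore $LX(e,\tau)^2=4(\lambda-e)[X(e,\tau)^2]'$, and $LR=2\mu'-2\sigma gw'=0$. At $\tau=0$ we have $R=1$, $R'=0$ and $R''=\sigma gI$. These initial values identify the solution as
\begin{equation}\label{key}
R(\lambda,\tau)=\Phi(\lambda,\tau)^2-h(\lambda)X(\lambda,\tau)^2 .
\end{equation}
Equation~\eqref{env} also conserves the energy,
\begin{equation}\label{energy}
\int_0^1\!de\,\rho\,(X'^2+eX^2)+\delta w+\frac{\sigma g}{2}w^2=1 .
\end{equation}

For $\sigma=+1$, Eq.~\eqref{energy} bounds $w$. For $\sigma=-1$, suppose that $h(\lambda_0)\le0$ at some $\lambda_0<0$. Equation~\eqref{key} then gives $R(\lambda_0,\tau)\ge0$, and so $w\le2(1-\lambda_0)/g$. Thus $w$ is bounded at a lower edge if
\begin{equation}
\delta\ge\delta_*\equiv\min_{\lambda\le0}\Big[-\lambda+\frac g2I(\lambda)\Big]>0 .
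\end{equation}
In both cases the solution exists for all times. By Eq.~\eqref{energy}, $\int\rho X'^2$ and $\mu'$ are bounded too.

For bounded $\mu$ and $\lambda$ outside the spectrum, there is a unique square-integrable solution $\Psi=\Phi+m(\lambda)X$. The Weyl function $m$ maps the upper half-plane to itself, and $\pi^{-1}\im m(\lambda+i0)\,d\lambda$ is the spectral measure \cite{Levitan}. Substituting $\Phi=\Psi-mX$ in Eq.~\eqref{key} gives
\begin{equation}\label{Rpsi}
R=\Psi^2-2m\Psi X+(m^2-h)X^2 .
\end{equation}
Take $\lambda$ real and sufficiently negative. Then $R$, $\Psi$ and the diagonal resolvent kernel $\Psi X$ are bounded in $\tau$, whereas $X$ diverges. The last term must vanish, and analytic continuation yields
\begin{equation}\label{weyl}
m(\lambda)^2=h(\lambda),\qquad \im m=\sqrt{(|h|-\re h)/2}\,.
\end{equation}

Since $\rho$ is H\"older continuous, $h$ is continuous up to the real axis, and the spectral measure is absolutely continuous. On $[0,1]$ we have $2\re m\,\im m=-\pi\sigma g\rho/2$, so $\im m$ is at least a positive constant times $\rho$. The spectrum $\Sigma$ thus consists of $[0,1]$ and the closure of the real set outside it where $h<0$.

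\subsection{The critical lines}

Write $I(\lambda)-I(0)=\lambda\int de\,\rho/[e(e-\lambda)]$. For small $|\lambda|$ the leading term comes from $\rho_0e^s$, and
\begin{equation}\label{hsmall}
h(\lambda)=-\Delta+\sigma b\,(-\lambda)^s+O(\lambda),\qquad
\Delta=\delta-\delta_c,\quad \delta_c=-\frac{\sigma g}{2}I(0),\quad b=\frac{\pi g\rho_0}{2\sin\pi s}.
\end{equation}
The critical line is $\Delta=0$. In the original variables it lies at $r_c=r_e-\varepsilon_e-JgI(0)/2$ for either edge.

\emph{Upper edge.} Throughout the paper we take $g<2/[I(0)-I(1)]$ at this edge. Then $h<0$ on $[1,\infty)$ for all $\Delta\ge0$ and for small negative $\Delta$. On $\lambda<0$ the function $h$ is decreasing. Hence $\Sigma=[-\kappa^2,\infty)$, where $h(-\kappa^2)=0$ for $\Delta>0$, and $\kappa=0$ for $\Delta\le0$. The transition consists in the vanishing of $\kappa$.

\emph{Lower edge.} Here $g$ is arbitrary, and $h<0$ on $[1,\infty)$ for $\delta\ge\delta_*$. On $\lambda<0$ the function $h$ is strictly convex, diverges at $-\infty$, and has slope $+\infty$ at $0^-$. It therefore has an interior minimum, equal to $\delta_*-\delta$, and $\delta_*<\delta_c$. There are three regimes.

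(i) For $\delta\ge\delta_c$, $h$ has one negative zero $-\kappa^2$, and $\Sigma=[-\kappa^2,\infty)$. As $\Delta\to0$, $\kappa$ tends to the \emph{positive} root $\kappa_0$ of
\begin{equation}
\kappa_0^2=\frac g2\big[I(0)-I(-\kappa_0^2)\big].
\end{equation}

(ii) For $\delta_*<\delta<\delta_c$, $h$ has two negative zeros, and a gap opens just below the critical mode:
\begin{equation}
\Sigma=[-\kappa_+^2,-\kappa_-^2]\cup[0,\infty).
\end{equation}

(iii) For $\delta<\delta_*$, the envelope diverges at a finite $\tau$. Indeed, suppose that $\mu$ were bounded. Equation~\eqref{weyl} would make $m$ real, negative and increasing on $\lambda<0$, so that $h$ would be decreasing there. This contradicts its interior minimum, and so $w$ is unbounded. Equations~\eqref{env} and \eqref{energy} give
\begin{equation}
w''=2-4\int_0^1\!de\,\rho\,eX^2-4\delta w+3gw^2\ge3gw^2-4(1+|\delta|)w .
\end{equation}
Once $w$ is large and increasing, it therefore blows up. The driven system then leaves the range of amplitudes described by Eq.~\eqref{env}.

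\section{Stationary correlations and the exponent $\nu$}\label{sec:nu}

Appendix~\ref{app:stat} derives the long-time behavior from Eq.~\eqref{weyl}. When $\Sigma=[-\kappa^2,\infty)$, the result is $\mu(\tau)\to\kappa^2$ and
\begin{equation}\label{S}
X(e,\tau)^2\to S(e)=\frac{1}{2\sqrt{e+\kappa^2}\,\im m(e)} .
\end{equation}
The convergence holds after integration over $e$ against $\rho$ times any continuous function. By Eq.~\eqref{GKR}, $S$ is the structure factor up to the factor $2nc^2p(t)^2/\eta^2$. The system is synchronized with the drive.

Near either critical line, Eq.~\eqref{hsmall} contains a single scale,
\begin{equation}\label{nu}
\xi=(|\Delta|/b)^{-1/(d-2)},\qquad\text{so that}\qquad \nu=\frac1{d-2}.
\end{equation}
At the upper edge $\kappa\simeq1/\xi$, while at the lower edge $\kappa\to\kappa_0$. For $\Delta\to0^+$ at fixed $x=e\xi^2$, we obtain
\begin{equation}\label{Sscal}
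S_+\simeq\frac{\xi}{2\sqrt{\Delta(1+x)}\,M_+(x)},\qquad
S_-\simeq\frac{1}{2\kappa_0\sqrt\Delta\,M_-(x)},\qquad
M_\sigma(x)=\re\sqrt{1-\sigma x^s\exp(-i\pi s)},
\end{equation}
where the subscript is the sign $\sigma$. Thus $\xi$ is the length beyond which the critical singularity of the structure factor is cut off. On the critical lines,
\begin{equation}\label{Scrit}
S_+\simeq\frac{e^{-(1+s)/2}}{2\sqrt b\,\sin(\pi s/2)}\propto k^{-d/2},\qquad
S_-\simeq\frac{e^{-s/2}}{2\kappa_0\sqrt b\,\cos(\pi s/2)}\propto k^{-(d-2)/2}.
\end{equation}
The two transitions share $\nu$, but their critical correlations differ.

On the ordered side of the upper edge, $\re h(0)>0$ and $\im m(e)\propto e^s$. Equation~\eqref{S} then gives $S\propto k^{1-d}$, the coarsening form known without the drive \cite{Maraga}. For a symmetric initial state, this singularity together with the factor $p(t_1)p(t_2)$ is the signature of the FTC.

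In regime (ii) of the lower edge, $\mu$ does not converge. It approaches the family of time translates of
\begin{equation}\label{lame}
\mu_\infty(\tau)=\kappa_+^2+\kappa_-^2-2\kappa_-^2\sn^2(\kappa_+\tau),
\end{equation}
where $\sn$ is the Jacobi function of modulus $\kappa_-/\kappa_+$. The structure factor approaches, with the same time shift and in the sense of Eq.~\eqref{S},
\begin{equation}\label{Smod}
S(e,\tau)=\frac{e+\kappa_-^2\sn^2(\kappa_+\tau)}{2\sqrt{e(e+\kappa_-^2)(e+\kappa_+^2)}\,\im m(e)} .
\end{equation}
For $k\to0$ its leading term is proportional to $\sn^2(\kappa_+\tau)\,k^{1-d}$. This is the same singularity as in the FTC of the upper edge, with an oscillating amplitude. We call this phase a modulated FTC.

In this phase even $\langle\phi^2\rangle\propto p(t)^2w(\tau)$ loses synchrony with the drive. Its modulation frequency is
\begin{equation}
\Omega=\frac{\pi\eta\,\kappa_+}{\mathsf K(\kappa_-/\kappa_+)},
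\end{equation}
where $\mathsf K$ is the complete elliptic integral. It varies continuously with $r$ and is generically incommensurate with $\omega$. As $\Delta\to0^-$, Eq.~\eqref{hsmall} gives $\kappa_-\simeq1/\xi$. The modulation thus sets in at the finite frequency $2\eta\kappa_0$, with an amplitude proportional to $|\Delta|^{2/(d-2)}$. As $\delta\to\delta_*$, its period diverges logarithmically.

\section{Aging following a quench}\label{sec:aging}

We now set $\Delta=0$. The equal-time correlator oscillates, so we consider its time average. This is determined by
\begin{equation}
K(\lambda,\tau)=\int_0^\tau d\tau_1\,|X(\lambda,\tau_1)|^2 .
\end{equation}
Introduce the variable $\zeta$ and the even weight $W$ by
\begin{equation}\label{W}
\lambda=\zeta^2-\kappa^2,\qquad W(\zeta)=\frac{|\zeta|}{\pi}\im m(\zeta^2-\kappa^2+i0).
\end{equation}
Appendix~\ref{app:scal} shows that at all times
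\begin{equation}\label{var}
K(\lambda,\tau)=\max_F\frac{|F(\zeta)|^2}{\int_{\mathbb R}|F|^2W}.
\end{equation}
The maximum is over even entire functions of exponential type at most $\tau$ with $\zeta F(\zeta)\in L^2(\mathbb R)$. The unknown $\mu(\tau)$ has disappeared, and $W$ is explicit.

The critical mode lies at $\zeta_0=\kappa$, where $W$ has a power-law zero,
\begin{equation}\label{zero}
W(\zeta_0+y)\simeq A_\pm|y|^\alpha\qquad(y\to0^\pm).
\end{equation}
The data follow from Eqs.~\eqref{weyl} and \eqref{hsmall}. At the upper edge $m^2\simeq b(-\lambda)^s$, and
\begin{equation}
\zeta_0=0,\qquad\alpha=1+s=\frac d2,\qquad A_+=A_- .
\end{equation}
At the lower edge $m^2\simeq-b(-\lambda)^s$. Then $\im m\simeq\sqrt b\,|\lambda|^{s/2}$ for $\lambda<0$, with an extra factor $\cos(\pi s/2)$ for $\lambda>0$. Hence
\begin{equation}
\zeta_0=\kappa_0>0,\qquad\alpha=\frac s2=\frac{d-2}{4},\qquad A_+=A_-\cos\frac{\pi s}{2}.
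\end{equation}

Appendix~\ref{app:scal} proves that Eq.~\eqref{zero} implies, for $\zeta=\zeta_0+y_0/\tau$ and $\tau\to\infty$,
\begin{equation}\label{limit}
\frac{K}{\tau^{1+\alpha}}\to\frac{\mathcal K(y_0)}{j},\qquad
\mathcal K(y_0)=\sup_Q\frac{|Q(y_0)|^2}{\int_{\mathbb R}dy\,|Q(y)|^2A_{\operatorname{sgn}y}|y|^\alpha}.
\end{equation}
The supremum is over entire functions of exponential type at most one for which the integral is finite. At the upper edge $Q$ is even and $j=1$, while at the lower edge $j=2$. The function $\mathcal K$ is positive and finite, and it is $O(|y_0|^{-\alpha})$ at infinity. Up to normalization it depends only on $d$ and on the type of edge.

At the upper edge $y_0=\sqrt e\,\tau\propto kt$. At the lower edge $y_0\simeq e\tau/(2\kappa_0)\propto k^2t$. Inserting Eq.~\eqref{limit} in Eq.~\eqref{GKR}, we find for the driven model
\begin{equation}\label{aging}
\frac1t\int_0^tdt_1\,iG_K(k,t_1,t_1)\simeq\frac{nc^2}{\eta^2}\times
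\begin{cases}
2\,\tau^{d/2}\,\mathcal K(\sqrt e\,\tau), & \text{upper edge},\\[1mm]
\tau^{(d-2)/4}\,\mathcal K\big(e\tau/2\kappa_0\big), & \text{lower edge}.
\end{cases}
\end{equation}
The ratio of the two sides tends to one as $\eta\to0$ and $\tau\to\infty$ within the window \eqref{window}, at a fixed argument of $\mathcal K$. The factor $p^2$ has been replaced by its mean. One integration by parts shows that this costs $\eta$ times a power of $\tau$.

Equation~\eqref{aging} gives $z=1$ at the upper edge and $z=2$ at the lower edge. In the convention $G_K(0,t,t)\sim t^{2-2\theta}$ of Ref.~\cite{NGM},
\begin{equation}
\theta_+=1-\frac d4,\qquad\theta_-=\frac{10-d}{8}.
\end{equation}
The one-loop value $\epsilon/4$ at the upper edge therefore receives no corrections for $N\to\infty$. The same argument applied to $\Phi$ (Appendix~\ref{app:scal}) shows that the time average of $\Phi(0,\tau)^2$ grows there as $\tau^{2\theta_+}$. In this mean-square sense, the two factors in $G_R$ scale as $\tau^{1-\theta_+}$ and $\tau^{\theta_+}$.

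The difference between the edges has a simple interpretation. At the upper edge the effective mass vanishes, and the slow modes disperse linearly. At the lower edge it stays finite, and the quasi-energy $\eta\sqrt{\kappa_0^2+e}$ is quadratic in $k$. The singularity instead marks the point at which the attraction binds a pair of quasiparticles, at the threshold frequency $2\eta\kappa_0$.

\section{Conclusions}\label{sec:concl}

We have shown that the driven $O(N)$ model with $N\to\infty$ has two distinct continuous transitions in the prethermal limit, for a drive of any shape and strength. The upper edge of a resonance reproduces the undriven exponents $\nu$ and $\theta$ throughout $2<d<4$. The lower edge has $z=2$, a different critical structure factor and a different aging exponent, and it leads to a modulated FTC. The oscillations in this phase resemble those found for the undriven lattice in Ref.~\cite{GSD}, and their onset there may share the lower-edge exponents. In the driven model, these exponents govern the very appearance of the singular subharmonic correlations.

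The analysis has definite limits. It takes $N\to\infty$ first, and it requires a band which is narrow compared with the resonance. The aging laws concern time averages. They are proved up to $t\sim\eta^{-1-\gamma}$, where $\gamma$ has not been optimized, and the modulated phase is controlled only in the logarithmic window. We make no claim about $t\to\infty$ at fixed $\eta$. Since the initial state is symmetric, we have not addressed the exponent $\beta$.

It remains to understand the lower-edge transition at finite $N$, where collisions can damp the pair mode. The state reached after the runaway at $\delta<\delta_*$ is also unknown.

\appendix

\section{Derivation of the envelope equation}\label{app:env}

In the Appendices, $C$ denotes positive constants independent of $\eta$ and $\tau$. We make the exact change of variables
\begin{equation}
f_k=\sqrt n\Big[\frac c\eta\,p\,\mathsf X+\tilde p\,\mathsf Y\Big],\qquad
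\dot f_k=\sqrt n\Big[\frac c\eta\,\dot p\,\mathsf X+(\dot{\tilde p}+cp)\mathsf Y\Big].
\end{equation}
It is invertible because the Wronskian is $p(\dot{\tilde p}+cp)-\dot p\tilde p=1$. In particular $\sqrt n\,\mathsf Y=p\dot f_k-\dot pf_k$. After multiplying $f_k$ by a constant phase, the initial values are $\mathsf X=O(\eta)$ and $\mathsf Y=1+O(\eta^2)$.

With the parameters \eqref{params}, Eq.~\eqref{modes} becomes
\begin{gather}
\mathsf X'=\mathsf Y+\frac\eta c\,U\tilde p\chi,\qquad \mathsf Y'=-Up\chi,\\
\chi=p\mathsf X+\frac\eta c\,\tilde p\mathsf Y,\qquad
U=\delta+e+\frac{\sigma g}{\overline{p^4}}\int de\,\rho|\chi|^2 .\nonumber
\end{gather}
Let $B_1(t)$ and $B_2(t)$ be the primitives of $p^2-1$ and $p^4/\overline{p^4}-1$ which vanish at $t=0$. Both are periodic. The substitution
\begin{equation}
\tilde{\mathsf Y}=\mathsf Y+\eta\Big[B_1(\delta+e)+B_2\,\sigma g\int de\,\rho|\mathsf X|^2\Big]\mathsf X
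\end{equation}
removes the oscillating terms of order one and leaves
\begin{equation}\label{avg}
\mathsf X'=\tilde{\mathsf Y}+O(\eta),\qquad
\tilde{\mathsf Y}'=-\Big[\delta+e+\sigma g\int de\,\rho|\mathsf X|^2\Big]\mathsf X+O(\eta).
\end{equation}
At each $e$, the remainder is a $2\times2$ matrix of size $O(\eta)$ acting on $\mathsf Z=(\mathsf X,\tilde{\mathsf Y})$. This bound is uniform as long as the norm $\|\mathsf Z\|$ in $L^2(\rho\,de)$ is bounded.

If $\mu$ is bounded, so is the norm of $Z=(X,X')$, by Eq.~\eqref{energy}. The vector field in Eq.~\eqref{avg} is Lipschitz on bounded sets, and Gronwall's inequality gives $\|\mathsf Z-Z\|\le C\eta\exp(C\tau)$ while this quantity is below one.

At fixed $e$, Eq.~\eqref{avg} is then a linear system whose coefficients differ from those of Eq.~\eqref{env} by at most $C\eta\exp(C\tau)$. A second use of Gronwall's inequality gives a bound of the same form for its fundamental matrix, uniformly in $e$. Both $G_K$ and $G_R$ are built from this matrix. Equation~\eqref{GKR} follows for $\tau\le\gamma\ln(1/\eta)$ with $\gamma$ small enough.

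\section{Long-time behavior}\label{app:stat}

Since $\mu$ and $\mu'$ are bounded, every sequence $\tau_i\to\infty$ has a subsequence along which $\mu(\tau_i+\tau)$ converges locally uniformly to some $\mu_\infty(\tau)$. We use a theorem of Remling (Theorem~4.1 and Proposition~4.1 in the arXiv version of Ref.~\cite{Remling}). For a bounded half-line potential, the whole-line operator of any such limit has its spectrum inside the essential spectrum of $\mathcal H$. Moreover, it is reflectionless wherever the absolutely continuous spectral density of $\mathcal H$ is positive.

Here both sets equal $\Sigma$ up to measure zero. The diagonal resolvent kernel $\mathcal G(\lambda,\tau)$ of $-\partial_\tau^2-\mu_\infty$ is therefore purely imaginary almost everywhere on $\Sigma$. It is positive below $\Sigma$, and real and increasing in a gap. These conditions fix its phase on the real axis, up to the position $\lambda_D(\tau)$ of one sign change in the gap. The exponential representation of Herglotz functions and the expansion
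\begin{equation}
\mathcal G=\frac{1}{2\sqrt{-\lambda}}\Big[1-\frac{\mu_\infty}{2\lambda}+o(\lambda^{-1})\Big],\qquad\lambda\to-\infty,
\end{equation}
then determine it. Without a gap, $\mathcal G=1/(2\sqrt{-\kappa^2-\lambda})$ and $\mu_\infty=\kappa^2$. With a gap,
\begin{equation}
\mathcal G=\frac{\lambda_D-\lambda}{2\sqrt{P(\lambda)}},\qquad
P(\lambda)=-\lambda(\lambda+\kappa_-^2)(\lambda+\kappa_+^2),\qquad
\mu_\infty=\kappa_+^2+\kappa_-^2+2\lambda_D .
\end{equation}

As a product of two solutions with unit Wronskian, $\mathcal G$ satisfies $\mathcal G\mathcal G''/2-\mathcal G'^2/4+(\lambda+\mu_\infty)\mathcal G^2=-1/4$. Multiply this by $4P$, and evaluate the result and its $\lambda$ derivative at $\lambda_D$. This gives $\lambda_D'^2=4P(\lambda_D)$ and $\lambda_D''=2\,dP/d\lambda$. Up to a time shift, the solution in $[-\kappa_-^2,0]$ is $\lambda_D=-\kappa_-^2\sn^2(\kappa_+\tau)$. This is the standard one-gap Lam\'e potential \cite{GH}, and it proves Eq.~\eqref{lame}.

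For non-real $\lambda$, along the same subsequence, $\Psi\to0$ and $\Psi X\to\mathcal G$. Equations~\eqref{Rpsi} and \eqref{weyl} give $R\to-2m\mathcal G$. By Eq.~\eqref{Rh}, the Cauchy transforms of the bounded measures $\rho X^2de$ converge, so the measures converge weakly.

The function $m\mathcal G$ is continuous up to $[0,1]$, except for a singularity no stronger than $|\lambda|^{-1/2}$ at $0$. The limit measure thus has a density $\rho S$, given by
\begin{equation}
\frac{\pi\sigma g}{2}\rho S=-2\re m\,\im\mathcal G .
\end{equation}
Using $2\re m\,\im m=-\pi\sigma g\rho/2$, we obtain $S=\im\mathcal G/\im m$. This proves Eqs.~\eqref{S} and \eqref{Smod}.

\section{Derivation of Eqs.~\eqref{var} and \eqref{limit}}\label{app:scal}

The quantity $1/K$ is a Christoffel function. Our use of its extremal property follows the approach developed for orthogonal polynomials \cite{MNT,DT} and for Schr\"odinger operators \cite{Eichinger}. We prove the form needed here.

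\subsection{Variational formula and a pointwise bound}

For $f\in L^2(0,\tau)$ let $F(\zeta)=\int_0^\tau d\tau_1f(\tau_1)X(\zeta^2-\kappa^2,\tau_1)$. Parseval's identity for $\mathcal H$ reads $\int_0^\tau|f|^2=\int_{\mathbb R}|F|^2W$. The solution $X$ is obtained from $\sin(\zeta\tau_1)/\zeta$ by an invertible Volterra operator independent of $\zeta$ \cite{Levitan}. By the Paley--Wiener theorem, the functions $F$ are therefore exactly those admitted in Eq.~\eqref{var}. That equation is then the Cauchy--Schwarz inequality.

The same formula holds for $\Phi$. The functions $F$ are then even, of type at most $\tau$ and square integrable, and the spectral measure is that of $-1/m$. We denote the corresponding weight, with $m\to-1/m$ in Eq.~\eqref{W}, by $W_\Phi$.

Let $\mathcal P_\zeta(y)=|\im\zeta|/(\pi|y-\zeta|^2)$ be the Poisson kernel. A function of type at most $\tau$ which is bounded on $\mathbb R$ obeys $\ln|F(\zeta)|\le\tau|\im\zeta|+\int\mathcal P_\zeta\ln|F|$ \cite{Boas}. Writing $|F|^2=(|F|^2W)/W$ and applying Jensen's inequality gives
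\begin{equation}\label{PJ}
|F(\zeta)|^2\le\frac{\exp\big(2\tau|\im\zeta|-\int\mathcal P_\zeta\ln W\big)}{\pi|\im\zeta|}\int_{\mathbb R}|F|^2W .
\end{equation}

For $\Delta\ge0$, the weights $W$ and $W_\Phi$ have a locally integrable negative power. On the part corresponding to $0<\lambda<1$, this follows from $\im m\ge\rho/C$ and our assumptions on $\rho$. Elsewhere, $h$ can vanish on $\Sigma$ only at $-\kappa^2$ and at $0$, and it does so algebraically. At infinity $W\simeq\zeta^2/\pi$ and $W_\Phi\to1/\pi$.

\subsection{Lower bound on $K$}

Take a function $Q$ admitted in Eq.~\eqref{limit}. It is square integrable, and hence bounded on $\mathbb R$. Let $\varphi$ be even, of type one and rapidly decreasing on $\mathbb R$, with $\varphi(0)=1$. As $\varrho\to0^+$, the functions $Q((1-\varrho)y)\varphi(\varrho y)$ converge to $Q$ pointwise and in the weighted norm. We may therefore assume that $Q$ decreases rapidly.

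In Eq.~\eqref{var} use the trial function
\begin{equation}
F(\zeta)=Q(\tau\zeta)\quad(\zeta_0=0),\qquad
F(\zeta)=Q\big(\tau(\zeta-\zeta_0)\big)+Q\big(-\tau(\zeta+\zeta_0)\big)\quad(\zeta_0>0).
\end{equation}
The rescaled weight $W_\tau(y)=\tau^\alpha W(\zeta_0+y/\tau)$ tends to $A_{\operatorname{sgn}y}|y|^\alpha$. Since $0<\alpha<2$, it is at most $C(|y|^\alpha+y^2)$. For $\zeta_0>0$, the overlap of the two terms vanishes faster than any power of $\tau$. Dominated convergence gives
\begin{equation}
\tau^{1+\alpha}\int_{\mathbb R}|F|^2W\to j\int_{\mathbb R}dy\,|Q|^2A_{\operatorname{sgn}y}|y|^\alpha ,
\end{equation}
and therefore $\liminf K/\tau^{1+\alpha}\ge\mathcal K(y_0)/j$.

\subsection{Upper bound on $K$}

Let $F$ attain the maximum in Eq.~\eqref{var}. Put $Q_\tau(y)=F(\zeta_0+y/\tau)$, normalized by $\int|Q_\tau|^2W_\tau=1$. Then $K=\tau^{1+\alpha}|Q_\tau(y_0)|^2$.

Write $W_\tau(y)=|y|^\alpha V(y/\tau)$. The function $V$ is bounded below near $0$, and $\ln V$ is integrable against the Poisson kernel. For complex $y$ in any fixed compact set and large $\tau$, it follows that
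\begin{equation}
-\int\mathcal P_y\ln W_\tau\le C-\alpha\ln|y|,
\end{equation}
with $C$ independent of the set. Apply Eq.~\eqref{PJ} to $Q_\tau$, and average the subharmonic function $\ln|Q_\tau|$ over unit discs. The logarithmic singularities on the real axis are integrable, so
\begin{equation}\label{Qb}
|Q_\tau(y)|^2\le C(1+|y|)^{-\alpha}\exp(2|\im y|).
\end{equation}

By Montel's theorem, every sequence of $Q_\tau$ has a subsequence converging locally uniformly to some $Q$. By Eq.~\eqref{Qb}, this limit has type at most one. Fatou's lemma bounds its weighted integral by $1/j$. For $\zeta_0>0$, the factor $1/2$ arises because $F$ is even, so half of its norm lies on $\zeta<0$. Thus $\limsup K/\tau^{1+\alpha}\le\mathcal K(y_0)/j$, which completes the proof of Eq.~\eqref{limit}.

Both bounds allow $y_0$ to be replaced by a sequence converging to it. The derivation of Eq.~\eqref{Qb} also applies to the limiting weight, and shows that $\mathcal K(y_0)\le C(1+|y_0|)^{-\alpha}$.

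At the critical upper edge, $1/m=O(|\lambda|^{-s/2})$, so the measure for $\Phi$ has no atom, and $W_\Phi\propto|\zeta|^{1-s}$ near $0$. The same proof with $\alpha=1-s=2\theta_+$ gives $\int_0^\tau\Phi(0,\tau_1)^2d\tau_1\propto\tau^{1+2\theta_+}$ asymptotically.

\section{Validity at algebraically long times}\label{app:long}

Let $\Delta\ge0$. We replace the exponential in Appendix~\ref{app:env} with a power, by showing that perturbations of the envelope grow at most algebraically. It suffices to consider $\tau\ge1$.

\subsection{Growth of the mode functions}

Choose $a>0$ such that $W^{-a}$ is locally integrable. For $|\im\zeta|\le2$, Jensen's inequality gives
\begin{equation}
-\int\mathcal P_\zeta\ln W\le\frac1a\ln\int\mathcal P_\zeta W^{-a}\le\frac1a\ln\frac{C}{|\im\zeta|}.
\end{equation}
Insert this in Eq.~\eqref{PJ} and average $\ln|F|$ over discs of radius $1/\tau$. Equation~\eqref{var} then yields $K(\lambda,\tau+1)\le C\tau^C$ for $|\im\zeta|\le1/\tau$. The same holds for $\Phi$, since its spectral measure dominates its absolutely continuous part.

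Because $\mu$ is bounded, a solution and its derivative at time $\tau$ are controlled by its $L^2$ norm on $[\tau,\tau+1]$ when $\lambda$ is bounded. Hence
\begin{equation}\label{poly}
|X|+|X'|+|\Phi|+|\Phi'|\le C\tau^C\qquad(\lambda\text{ bounded},\ |\im\zeta|\le1/\tau).
\end{equation}
This range includes all the physical modes. For real $\lambda\ge2$, Eq.~\eqref{key} reads $R=\Phi^2+|h|X^2$, and it gives $X^2\le C/\lambda$ at all times.

\subsection{Growth of the linearized flow}

Consider Eq.~\eqref{env} with real initial data $(X_0,Y_0)$ close to $(0,1)$ in $L^2(\rho\,de)$. The function $R$ built from this solution still satisfies $LR=0$. In terms of the Dirichlet and Neumann solutions $X$ and $\Phi$ of the perturbed potential,
\begin{equation}
R=R_0\Phi^2+R_0'\Phi X+R_2X^2,\qquad R_2=R_0''/2+[\lambda+\mu(0)]R_0,
\end{equation}
where the subscript $0$ means $\tau=0$.

The perturbed potential is bounded. For $\sigma=+1$ this follows from energy conservation. For $\sigma=-1$, choose $\lambda_0<0$ with $h(\lambda_0)<0$. The quadratic form above is positive definite at $\lambda_0$, and remains so under a small perturbation. Thus $R(\lambda_0,\tau)\ge0$ as before.

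The argument following Eq.~\eqref{Rpsi} now gives $R_0m^2-R_0'm+R_2=0$. Denote first variations by hats. Then $\hat R_0=\hat\mu(0)=0$, while $\hat R_0'$ and $\hat R_2$ are $\sigma g$ times the Cauchy transforms of $\rho\hat X_0$ and $\rho\hat Y_0$. Therefore
\begin{equation}\label{mhat}
\hat m(\lambda)=\frac{\sigma g}{2}\int_0^1\!de\,\rho\,\frac{\hat X_0(e)-\hat Y_0(e)/m(\lambda)}{e-\lambda}.
\end{equation}

For two potentials $\mu_1,\mu_2$ with Dirichlet solutions $X_1,X_2$ and spectral measures $\varsigma_1,\varsigma_2$, the diagonal of the Gelfand--Levitan kernel gives \cite{Levitan}
\begin{equation}
\int_0^\tau(\mu_2-\mu_1)\,d\tau_1=2\int X_1(\lambda,\tau)X_2(\lambda,\tau)\,d(\varsigma_2-\varsigma_1).
\end{equation}
Express the part with $\lambda<2$ as an integral of the Weyl functions along a fixed path in the upper half-plane, which starts to the left of both spectra and ends at $\lambda=2$. We may differentiate with respect to the initial data, since $h\neq0$ on this path and on $[2,\infty)$, and the remaining integral converges absolutely. The result is
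\begin{equation}\label{Ahat}
\mathcal A(\tau)\equiv\int_0^\tau\hat\mu\,d\tau_1=\frac2\pi\im\int_\Gamma d\lambda\,X(\lambda,\tau)^2\,\hat m(\lambda).
\end{equation}
The function $\hat m$ is analytic off $\Sigma$ and real below it. We can thus take $\Gamma$ to be the image of the polygonal path
\begin{equation}
\zeta:\quad i/\tau\ \to\ \zeta_2+i/\tau\ \to\ \zeta_2\ \to\ +\infty,\qquad\zeta_2=\sqrt{\kappa^2+2}.
\end{equation}

On the first segment, the distance from $\lambda$ to $\Sigma$ is at least $\tau^{-2}$. Since $-1/m$ is a Herglotz function with its measure on $\Sigma$, we have $|1/m|\le C\tau^2$ there. Equation~\eqref{mhat} then gives $|\hat m|\le C\tau^4\|\hat Z_0\|$, where $\hat Z_0=(\hat X_0,\hat Y_0)$. On the second segment $|\hat m|\le C\|\hat Z_0\|$. On the third, $|\im\hat m|\le C\lambda^{-3/2}\|\hat Z_0\|$ and $X^2\le C/\lambda$. Together with Eq.~\eqref{poly}, these bounds give $|\mathcal A(\tau)|\le C\tau^C\|\hat Z_0\|$.

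The variation of a mode is
\begin{equation}
\hat X(\tau)=\Phi(\tau)\hat X_0+X(\tau)\hat Y_0-\int_0^\tau\big[X(\tau)\Phi(\tau_1)-\Phi(\tau)X(\tau_1)\big]X(\tau_1)\,d\mathcal A(\tau_1).
\end{equation}
Integrate by parts in this expression and in its derivative, and use Eq.~\eqref{poly}. This shows that the linearized propagator $\mathcal U(\tau,0)$ has norm at most $C\tau^C$ on $L^2(\rho\,de)$.

The flow is Hamiltonian, so $\mathcal U$ is symplectic and its inverse has the same norm. Hence $\|\mathcal U(\tau,\tau_1)\|\le C\tau^C$ for $0\le\tau_1\le\tau$. Imaginary perturbations do not change $\mu$ at first order, and they obey the same bound by Eq.~\eqref{poly}.

\subsection{The nonlinear estimate}

Let $D(\tau)$ be the supremum of $\|\mathsf Z-Z\|$ on $[0,\tau]$. The norm of $Z$ is bounded, and the vector field in Eq.~\eqref{avg} is cubic. As long as $D\le1$, Duhamel's formula gives
\begin{equation}
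D(\tau)\le C\tau^C\big[\eta+D(\tau)^2\big].
\end{equation}
By continuity, $D\le2C\eta\tau^C$ for as long as $4C^2\eta\tau^{2C}<1$.

At fixed $e$, the coefficients of the linear system \eqref{avg} thus differ from those of Eq.~\eqref{env} by at most $C\eta\tau^C$. The fundamental matrix of Eq.~\eqref{env} and its inverse are bounded by Eq.~\eqref{poly}. A last application of Duhamel's formula bounds the error in the fundamental matrix, and therefore in Eq.~\eqref{GKR}, by $C\eta\tau^C$. For sufficiently small $\gamma>0$, this is $O(\eta^{1/2})$ throughout the window \eqref{window}.

\begin{thebibliography}{99}
\bibitem{Khemani} V. Khemani, R. Moessner, and S. L. Sondhi, arXiv:1910.10745.
\bibitem{Else} D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. X \textbf{7}, 011026 (2017).
\bibitem{CS} A. Chandran and S. L. Sondhi, Phys. Rev. B \textbf{93}, 174305 (2016).
\bibitem{NGM0} M. Natsheh, A. Gambassi, and A. Mitra, Phys. Rev. B \textbf{103}, 014305 (2021).
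\bibitem{NGM} M. Natsheh, A. Gambassi, and A. Mitra, Phys. Rev. B \textbf{103}, 224311 (2021), arXiv:2103.10818.
\bibitem{DSB} O. K. Diessel, S. Sachdev, and P. M. Bonetti, Rep. Prog. Phys. \textbf{89}, 038001 (2026), arXiv:2511.08584.
\bibitem{Daviet} R. Daviet, C. P. Zelle, A. Rosch, and S. Diehl, arXiv:2312.13372.
\bibitem{Smacchia} P. Smacchia, M. Knap, E. Demler, and A. Silva, Phys. Rev. B \textbf{91}, 205136 (2015).
\bibitem{CTGM} A. Chiocchetta, M. Tavora, A. Gambassi, and A. Mitra, Phys. Rev. B \textbf{91}, 220302(R) (2015).
\bibitem{Maraga} A. Maraga, A. Chiocchetta, A. Mitra, and A. Gambassi, Phys. Rev. E \textbf{92}, 042151 (2015).
\bibitem{GSD} G. Giachetti, A. Solfanelli, and N. Defenu, arXiv:2511.08687.
\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation} (Wiley, New York, 1966).
\bibitem{YTA} E. A. Yuzbashyan, O. Tsyplyatyev, and B. L. Altshuler, Phys. Rev. Lett. \textbf{96}, 097005 (2006).
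\bibitem{Levitan} B. M. Levitan, \emph{Inverse Sturm--Liouville Problems} (VNU Science Press, Utrecht, 1987).
\bibitem{Remling} C. Remling, Math. Phys. Anal. Geom. \textbf{10}, 359 (2007), arXiv:0710.4128.
\bibitem{GH} F. Gesztesy and H. Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions}, Vol.~I (Cambridge University Press, Cambridge, 2003).
\bibitem{MNT} A. M\'at\'e, P. Nevai, and V. Totik, Ann. Math. \textbf{134}, 433 (1991).
\bibitem{DT} T. Danka and V. Totik, arXiv:1504.03968.
\bibitem{Eichinger} B. Eichinger, arXiv:2204.05633.
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954), Chap.~6.
\end{thebibliography}

\end{document}
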